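# Low-rank matrix estimation at every diverging aspect ratio: sharp universality and equivalence with the spiked Wigner model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montanari and Wu showed that, in the weak-signal regime, a spiked $n\times d$ matrix has the same limiting minimum mean square error (MMSE) as a spiked Wigner matrix. Their result requires $n\ll d\ll n^{6/5}$ or $d\gg n^3$, up to logarithms, and they left the intermediate range open. We prove the equality for all $d/n\to\infty$. We also remove their third-moment condition and weaken sub-Gaussian tails to finite fourth moments. The exponent four is optimal, and for a sparse long factor universality breaks down at sparsity $\sqrt{nd}$. For a Gaussian long factor we prove more: each model can be converted into the other in polynomial time, with vanishing total variation error and a $1+o(1)$ loss in signal-to-noise ratio. This holds for all $d\gg n$ with equal known spikes, and for $d\gg n\log^4 n$ with arbitrary unknown spikes.

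## 1. Setting and results

Let $\Lambda\in\mathbb R^{n\times r}$ and $\Theta\in\mathbb R^{d\times r}$ be independent, with i.i.d. rows distributed as $\lambda$ and $\theta$. As in [MW], assume $\mathbb E\theta=0$ and $\mathbb E\theta\theta^{\mathsf T}=qI_r$ with $q>0$. We compare
$$A=(nd)^{-1/4}\Lambda\Theta^{\mathsf T}+Z\qquad\text{and}\qquad Y=\frac qn\Lambda\Lambda^{\mathsf T}+W. \tag{1}$$
Here $Z$ has i.i.d. $N(0,1)$ entries. The matrix $W$ is GOE, with variance $1/n$ off the diagonal and $2/n$ on it. We write $\|\cdot\|$ for the Frobenius norm, $\|\cdot\|_*$ for the nuclear norm, and
$$\varepsilon=\sqrt{n/d},\qquad \mathsf M_n=n^{-2}\,\mathbb E\big\|\Lambda\Lambda^{\mathsf T}-\mathbb E[\Lambda\Lambda^{\mathsf T}\mid A]\big\|^2 .$$

### 1.1 Previous results

Lelarge and Miolane [LM] proved that $I(\Lambda;Y)/n\to\phi(q^2)$, where
$$\phi(t)=\inf_{Q\succeq0}\Big\{\frac t4\big\|\mathbb E\lambda\lambda^{\mathsf T}-Q\big\|^2+I\big(\lambda;(tQ)^{1/2}\lambda+z\big)\Big\},\qquad z\sim N(0,I_r).$$
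We use this only when $\mathbb E|\lambda|^4<\infty$. In that case, observing the diagonal of $Y$ changes the information by at most $q^2\mathbb E|\lambda|^4/4$. By the I-MMSE identity [GSV], $\phi$ is concave, and the normalized MMSE of the symmetric model tends to $4\phi'(q^2)$ wherever this derivative exists.

The best results I know for $A$ with $d/n\to\infty$ are those of Montanari and Wu [MW, Theorems 4.3–4.5]. They assume that $\lambda,\theta$ are sub-Gaussian and that $\mathbb E\theta^{\otimes3}=0$. They prove $I(\Lambda;A)/n\to\phi(q^2)$ and, outside a countable set of $q$, $\liminf\mathsf M_n\ge4\phi'(q^2)$. Their matching upper bound needs one of the following:

- $d\gg n^3\log^6n$;
- $d(\log d)^{8/5}\ll n^{6/5}$ and bounded $\lambda$;
- $r=1$ and a condition under which approximate message passing is Bayes optimal.

They leave the range $n^{6/5}\lesssim d\lesssim n^3$ open.

For comparisons in total variation, the normalized Wishart matrix approaches the GOE only when $d\gg n^3$ [BDER]. For sparse rank-one spikes, Brennan and Bresler [BB] gave reductions from the Wigner model to the covariance model. Bresler and Harbuzova [BH] gave the first reductions in the other direction. The resulting equivalence covers part of the parameter range and ignores $n^{o(1)}$ factors in the signal strength. Hardness of the covariance model for $d=n^\gamma$, $1<\gamma<3$, is listed as partly open in [BH, Figure 1].

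### 1.2 The MMSE at all aspect ratios

**Theorem 1.** Fix $r$, $q$ and the law of $\lambda$. Let $n\to\infty$ and $d/n\to\infty$ at any rate. Assume one of the following.

(i) The law of $\theta$ is fixed, and $\mathbb E|\lambda|^4+\mathbb E|\theta|^4<\infty$.

(ii) $\lambda$ is bounded, and the law of $\theta$, which may depend on $n$, satisfies
$$\varepsilon^{-1}\mathbb E\big[|\theta|^2;\ \varepsilon|\theta|^2>\eta\big]\to0\quad\text{for every }\eta>0 .$$

Then $I(\Lambda;A)/n\to\phi(q^2)$ and
$$4\phi'(q^2+)\le\liminf\mathsf M_n\le\limsup\mathsf M_n\le4\phi'(q^2-).$$
In particular, $\mathsf M_n\to4\phi'(q^2)$ at every differentiability point, hence for all but countably many $q$.

This follows from a non-asymptotic comparison that allows any prior and any rank. Let $\Lambda$ be any random matrix. Given $\Lambda$, let $V,V_1,V_2,\dots\in\mathbb R^n$ be i.i.d. and centered, with covariance $S=S(\Lambda)$ satisfying $\mathbb E\|S\|^2<\infty$. With independent $z_j\sim N(0,I_n)$, put
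$$a_j=\sqrt\varepsilon\,V_j+z_j,\qquad A=(a_1,\dots,a_d),\qquad Y_t=\sqrt t\,S+W .$$
Model (1) is the case $V_j=\Lambda\theta_j/\sqrt n$ and $S=q\Lambda\Lambda^{\mathsf T}/n$. For an observation $\mathcal Z$, let $\operatorname{mmse}(\mathcal Z)=\mathbb E\|S-\mathbb E[S\mid\mathcal Z]\|^2$. Define
$$\omega=\inf_{0<\eta\le1}\Big\{\eta\,\mathbb E\|S\|^2+\frac1\varepsilon\mathbb E\big[|V|^2;\ \varepsilon|V|^2>\eta\big]\Big\}+\mathbb E\big[\|S\|^2\min(1,\varepsilon\|S\|)\big].$$

**Theorem 2.** There is an absolute constant $C$ such that, for all $n,d$ and all $\delta\in\{1/d,2/d,\dots,1\}$,
$$|I(\Lambda;A)-I(\Lambda;Y_1)|\le Cn\omega,$$
$$\operatorname{mmse}(Y_{1+\delta})-\frac{C\omega}\delta\le\operatorname{mmse}(A)\le\operatorname{mmse}(Y_{1-\delta})+\frac{C\omega}\delta .$$

For example, if $|V|^2\le b\le1/\varepsilon$, then $\omega\le2\varepsilon b\,\mathbb E\|S\|^2$. Fixed bounded priors thus give $\omega=O(\sqrt{n/d})$.

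The hypotheses on $\theta$ are sharp in the following sense.

**Proposition 3.** Let $r=1$, let $\lambda$ be uniform on $\{\pm1\}$, fix $q>0$, and let $n\to\infty$, $d/n\to\infty$. Then $\mathsf M_n\to0$ in each of these cases.

(a) The law of $\theta$ is fixed, and $\mathbb P(|\theta|>u)\ge cu^{-\alpha}$ for all large $u$, where $c>0$ and $2<\alpha<4$.

(b) $\theta=\pm\sqrt{qd/k}$ with probability $k/(2d)$ each, $\theta=0$ otherwise, and $n\ll k\ll\sqrt{nd}$.

For this $\lambda$, the symmetric model has limiting MMSE $1$ when $q<1$ [DAM]. So no moment of $\theta$ of order below four suffices in Theorem 1(i). Moreover, the sparse law in (b) satisfies condition (ii) when $k\gg\sqrt{nd}$. Universality therefore breaks down at $k\asymp\sqrt{nd}$, with no logarithmic gap. At the level of exponents, this scale appears in the sparse clustering phase diagram of [JKW].

### 1.3 Equivalence of the experiments

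For a deterministic symmetric $n\times n$ matrix $S$, define two laws:

- $\mathsf P_S$ is the law of an $n\times d$ matrix with i.i.d. $N(0,I+\varepsilon S)$ columns.
- $\mathsf Q_{S,v}$ is the law of $S+\sqrt v\,W$.

Fix $K\ge1$. A *pair of reductions with slack $\delta$ and error $e(S)$* consists of randomized polynomial-time maps $\mathcal F,\mathcal B$, not depending on $S$, such that
$$\mathrm{TV}(\mathcal F\mathsf P_S,\mathsf Q_{S,1+\delta})\le e(S),\qquad\mathrm{TV}(\mathcal B\mathsf Q_{S,1-\delta},\mathsf P_S)\le e(S)\qquad\text{whenever }\|S\|_*\le K .$$
Running time refers to exact real arithmetic with square roots, $\exp$, $\log$ and Gaussian sampling.

**Theorem 4.** There are $c,C>0$, depending only on $K$, such that the following hold for $n\ge3$.

(a) If $\varepsilon\le c$, then for each $\kappa\in[-K,K]$ there is a pair of reductions with slack $C\varepsilon$ and error
$$C\varepsilon\big(1+\sqrt n\,\|S^2-\kappa S\|\big)+C/n .$$

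(b) If $\varepsilon\log^2n\le c$, there is a pair of reductions with slack $C(\varepsilon\log^2n)^{2/3}$ and error $C(\varepsilon+1/n)$.

In (a), the error is $O(\varepsilon+1/n)$ simultaneously for $S=0$ and for all $S=\kappa uu^{\mathsf T}$ with $|u|=1$. Negative $\kappa$ is allowed, and the vector $u$ is preserved exactly. Thus, for $|\kappa|\le K$, algorithms and hardness results transfer in both directions, at every sparsity and every $d\gg n$. This includes the range $1<\gamma<3$ mentioned above.

**Corollary 5.** In (1), fix $r$ and $q$, and let $\theta\sim N(0,qI_r)$. Let $\Lambda$ have any law with $\mathbb P(\|\Lambda\|^2\le Kn)\to1$. Suppose that either

- $d\gg n\log^4n$, or
- $d\gg n$ and $\Lambda^{\mathsf T}\Lambda/n=\kappa I_r+O_P(n^{-1/2})$ for a constant $\kappa$.

Then there is $\delta_n\to0$ such that, uniformly over all loss functions of $\Lambda$ with values in $[0,1]$, the Bayes risks satisfy
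$$R_Y(q+\delta_n)-o(1)\le R_A(q)\le R_Y(q-\delta_n)+o(1).$$
The upper bound also holds for every fixed centered law of $\theta$ with covariance $qI_r$ and finite fourth moment.

The second alternative covers all rank-one i.i.d. priors with finite fourth moment, and the equal-weight Gaussian mixtures of [MW, Section 5].

**Sources of ideas.** Theorem 2 combines three ideas:

- a low-SNR expansion in the spirit of [PV], here with dimension-free errors;
- Lindeberg replacement, as in channel universality [DAM, KXZ];
- reading the MMSE from the information in one more observation, as in [RP].

The last of these supplies the analogue of the I-MMSE identity that is missing in [MW].

Theorem 4 uses the Bartlett decomposition [Ba] and Gaussian cloning [BBH]. Random rotations are used in [BB], and Gram–Schmidt orthogonalization is used in a different way in [BH]. Le Cam equivalences for covariance models of time series appear in [GNZ, BMR].

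## 2. Proof of Theorems 1 and 2

In this section $C$ denotes absolute constants. For a square-integrable vector $U$ in a Euclidean space, let
$$D(U)=\mathrm{KL}\big(\mathrm{law}(U+z)\,\big\|\,\mathrm{law}(z)\big),$$
where $z$ is an independent standard Gaussian. The chain rule for relative entropy gives
$$I(U;U+z)=\tfrac12\mathbb E|U|^2-D(U),\qquad\text{so}\qquad D(U)\le\tfrac12\mathbb E|U|^2. \tag{2}$$
Let $g(x)=x^3/(1+x)$ for $x\ge0$. This function is increasing and convex. It satisfies $g(2x)\le8g(x)$ and $g(x)\le\min(x^2,x^3)\le2g(x)$.

**Lemma 6.** Let $U$ be centered with covariance $\Gamma$. Let $0<\eta\le1$ and $\tau=\mathbb E[|U|^2;|U|^2>\eta]$. Then
$$\tfrac14\|\Gamma\|^2-\tfrac14g(\|\Gamma\|)\le D(U)\le\tfrac14(1+C\eta)\|\Gamma\|^2+C\tau, \tag{3}$$
$$D(U)\le C\,\mathbb Eg(|U|). \tag{4}$$

*Proof. Lower bound in (3).* Let $\gamma_i$ be the eigenvalues of $\Gamma$. The Gaussian maximizes entropy at given covariance, so
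$$D(U)\ge\frac12\sum_i\big(\gamma_i-\log(1+\gamma_i)\big)\ge\sum_i\frac{\gamma_i^2}{4(1+\gamma_i)}\ge\frac{\|\Gamma\|^2}{4(1+\|\Gamma\|)} .$$
The last expression equals the left side of (3).

*Upper bound in (3).* Let $p=\mathbb P(|U|^2>\eta)$, so that $p\eta\le\tau$. If $p\ge1/2$, then (2) gives $D(U)\le(\eta+\tau)/2\le3\tau/2$.

Now assume $p<1/2$. Let $U'$ have the law of $U$ conditioned on $|U|^2\le\eta$, and put $\Gamma'=\mathbb EU'U'^{\mathsf T}$. Convexity of relative entropy and (2) give
$$D(U)\le(1-p)D(U')+\tau/2. \tag{5}$$
Since $U$ is centered, Cauchy–Schwarz gives $|\mathbb EU'|^2\le p\tau/(1-p)^2\le2\tau$. Also $\|\Gamma'\|\le\eta$ and $0\preceq(1-p)\Gamma'\preceq\Gamma$. Hence
$$(1-p)\|\Gamma'\|^2\le\|\Gamma\|^2+p\eta^2\le\|\Gamma\|^2+\tau. \tag{6}$$

Let $1+f$ be the density of $U'+z$ with respect to the law of $z$. Put
$$f_2(z)=\tfrac12\langle\Gamma',zz^{\mathsf T}-I\rangle,\qquad h=f-f_2 .$$
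Let $w$ be the inner product of two independent copies of $U'$. Then $|w|\le\eta$, $\mathbb Ew=|\mathbb EU'|^2$ and $\mathbb Ew^2=\|\Gamma'\|^2$. Gaussian integration gives
$$\mathbb Ef^2=\mathbb Ee^w-1,\qquad\mathbb Eff_2=\mathbb Ef_2^2=\tfrac12\|\Gamma'\|^2 .$$
Thus $h$ is orthogonal to $f_2$, and
$$\mathbb Eh^2=\mathbb E(e^w-1-w^2/2)\le\mathbb Ew+\mathbb E|w|^3\le2\tau+\eta\|\Gamma'\|^2 .$$

Write $f_-=\max(-f,0)$, which is at most $1$. Pointwise,
$$(1+f)\log(1+f)-f\le\tfrac12f^2+\tfrac12f_-^3,\qquad f_-^3\le8|f_2|^3+4h^2 .$$
For the second inequality, treat $|h|\le|f_2|$ and $|h|>|f_2|$ separately. The moment bound for Gaussian quadratic forms gives $\mathbb E|f_2|^3\le C\|\Gamma'\|^3\le C\eta\|\Gamma'\|^2$. Since $\mathbb Ef=0$, we obtain
$$D(U')\le\tfrac14(1+C\eta)\|\Gamma'\|^2+C\tau .$$
Together with (5) and (6), this proves (3).

*Proof of (4).* Take $\eta=1$ and $v=\mathbb E[|U|^2;|U|\le1]$. If $\tau\ge1$, then (2) gives $D(U)\le\tau$. Otherwise (3) and $\|\Gamma\|\le v+\tau$ give $D(U)\le C(v^2+\tau)$. Finally, $v^2+\tau\le\mathbb E\min(|U|^2,|U|^3)$. ∎

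Let $y=S/\sqrt d+W$ and $a=\sqrt\varepsilon\,V+z$. These two weak observations carry nearly the same information, whatever has been observed before.

**Lemma 7.** Let $\mathcal Z$ be conditionally independent of $(V,z,W)$ given $\Lambda$. Then both $I(\Lambda;a\mid\mathcal Z)$ and $I(\Lambda;y\mid\mathcal Z)$ are within $C\varepsilon^2\omega$ of $\frac{\varepsilon^2}4\operatorname{mmse}(\mathcal Z)$.

*Proof.* Let $\bar S=\mathbb E[S\mid\mathcal Z]$. Jensen's inequality gives
$$\mathbb E\|\bar S\|^2\le\mathbb E\|S\|^2,\qquad\mathbb Eg(\varepsilon\|\bar S\|)\le\mathbb Eg(\varepsilon\|S\|)\le\varepsilon^2\omega. \tag{7}$$
Write $D(U\mid\cdot)$ for $D$ evaluated at a conditional law of $U$. The chain rule gives
$$I(\Lambda;a\mid\mathcal Z)=\mathbb ED(\sqrt\varepsilon V\mid\Lambda)-\mathbb ED(\sqrt\varepsilon V\mid\mathcal Z).$$
Both conditional laws are centered, with covariances $\varepsilon S$ and $\varepsilon\bar S$. For both, the mean of $\tau$ is $\varepsilon\,\mathbb E[|V|^2;\varepsilon|V|^2>\eta]$. By (3) and (7), the two terms are within $C\varepsilon^2\omega$ of $\frac{\varepsilon^2}4\mathbb E\|S\|^2$ and $\frac{\varepsilon^2}4\mathbb E\|\bar S\|^2$ respectively. The difference of these is $\frac{\varepsilon^2}4\operatorname{mmse}(\mathcal Z)$.

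Next, $\sqrt{n/2}\,W$ is a standard Gaussian on the symmetric matrices with the Frobenius norm. Apply (2), conditionally on $\mathcal Z$, to $U=\varepsilon(S-\bar S)/\sqrt2$:
$$I(\Lambda;y\mid\mathcal Z)=\tfrac{\varepsilon^2}4\operatorname{mmse}(\mathcal Z)-\mathbb ED(U\mid\mathcal Z).$$
We have $g(\|U\|)\le4g(\varepsilon\|S\|)+4g(\varepsilon\|\bar S\|)$. So (4) and (7) bound the last term by $C\varepsilon^2\omega$. ∎

**Proof of Theorem 2.** Let $y_1,y_2,\dots$ be copies of $y$ with independent noise. The normalized sum of $y_1,\dots,y_k$ is a sufficient statistic and is distributed as $Y_{k/d}$. Put
$$J(j,k)=I(\Lambda;a_1,\dots,a_j,y_1,\dots,y_k).$$
Lemma 7 and the chain rule give $|J(j+1,k)-J(j,k+1)|\le C\varepsilon^2\omega$. Telescoping yields
$$|J(m,0)-J(0,m)|\le Cm\varepsilon^2\omega\qquad\text{for all }m. \tag{8}$$
Since $d\varepsilon^2=n$, the case $m=d$ is the first claim.

Let $\alpha_j=\operatorname{mmse}(a_1,\dots,a_j)$ and $\beta_j=\operatorname{mmse}(Y_{j/d})$. Both sequences are nonincreasing. Expand $J(m,0)$ and $J(0,m)$ by the chain rule. Then Lemma 7 and (8) give
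$$\Big|\sum_{j=0}^{m-1}(\alpha_j-\beta_j)\Big|\le Cm\omega .$$
With $h=\delta d$, it follows that
$$h\alpha_d\le\sum_{j=d-h}^{d-1}\alpha_j\le h\beta_{d-h}+Cd\omega,\qquad h\alpha_d\ge\sum_{j=d}^{d+h-1}\alpha_j\ge h\beta_{d+h}-Cd\omega .$$
Divide by $h$. ∎

**Proof of Theorem 1.** Let $L=\|\Lambda\|^2/n$, so that $\|S\|\le qL$ and $|V|^2\le L|\theta|^2$. Under (ii), $L$ is bounded and $\omega\to0$ follows directly.

Under (i), $L$ converges in mean square. Hence $L^2$ and $L^2|\theta|^4$ are uniformly integrable. For each fixed $\eta$,
$$\varepsilon^{-1}\mathbb E\big[|V|^2;\varepsilon|V|^2>\eta\big]\le\eta^{-1}\mathbb E\big[|V|^4;|V|^2>\eta/\varepsilon\big]\to0 .$$
The last term of $\omega$ also tends to zero, so again $\omega\to0$.

Theorem 2 now gives the limit of the mutual information. Since $\operatorname{mmse}(A)=q^2\mathsf M_n$, it also gives
$$4\phi'\big(q^2(1+\delta)\big)\le\liminf\mathsf M_n\le\limsup\mathsf M_n\le4\phi'\big(q^2(1-\delta)\big)$$
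for each fixed $\delta\in(0,1)$ at which both derivatives exist. Here we apply the theorem with $\lfloor\delta d\rfloor/d$ and use monotonicity of $\operatorname{mmse}(Y_t)$. Let $\delta\downarrow0$. ∎

## 3. Proof of Proposition 3

For $x\in\{\pm n^{-1/2}\}^n$, let $P_x$ be the law of one column $a=\sqrt\varepsilon\,\theta x+z$. Fix $\gamma\in(0,1)$ and suppose $\langle x,x'\rangle^2\le1-\gamma$. Choose a unit vector $u\perp x'$ with $\langle u,x\rangle\ge\sqrt\gamma$. For $s\ge2$, set
$$p=\mathbb P(|N(0,1)|>s)\le\min(1/4,\,2e^{-s^2/2}),\qquad\beta=\mathbb P(\varepsilon\gamma\theta^2\ge s^2).$$

The event $\{|\langle u,a\rangle|>s\}$ has probability $p$ under $P_{x'}$. Under $P_x$, its conditional probability given $\theta$ is always at least $p$, and is at least $1/2$ when $\varepsilon\gamma\theta^2\ge s^2$. Its $P_x$-probability is therefore at least $p+\beta/4$. By data processing,
$$H^2:=\int\big(\sqrt{dP_x}-\sqrt{dP_{x'}}\big)^2\ge\big(\sqrt{p+\beta/4}-\sqrt p\big)^2\ge c\min(\beta,\beta^2/p).$$

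In case (a), take $s^2=4\log(1/\varepsilon)$. Then $p\le2\varepsilon^2$ and $\beta\ge c_\gamma(\varepsilon/\log(1/\varepsilon))^{\alpha/2}\gg\varepsilon^2$.

In case (b), let $L=\sqrt{nd}/k\to\infty$ and take $s^2=\gamma qL$. Then $\beta=k/d\gg\varepsilon^2$. Since also $\beta=\varepsilon/L$, we have $\beta^2/p\ge\varepsilon^2e^{\gamma qL/2}/(2L^2)\gg\varepsilon^2$.

In both cases $dH^2/n\to\infty$, uniformly over such pairs $x,x'$. Under $P_x^{\otimes d}$, the probability that $x'$ has likelihood at least that of $x$ is at most $(1-H^2/2)^d$. By a union bound over the $2^n$ candidates, the maximum likelihood estimator satisfies $\langle\hat x,x\rangle^2>1-\gamma$ with probability tending to one. Since $\gamma$ is arbitrary,
$$\mathsf M_n\le2\,\mathbb E\big(1-\langle\hat x,x\rangle^2\big)\to0.\qquad∎$$

## 4. Proof of Theorem 4

Constants now depend only on $K$, and $c$ is taken sufficiently small. We first reduce $\mathsf P_S$ to and from a Wigner model with a slightly distorted signal $\Phi$. We then undo the distortion. A map that aborts outputs the zero matrix.

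We use the following bound [DS]. The singular values of a standard Gaussian $k\times l$ matrix, $k\le l$, lie within $\sqrt k+t$ of $\sqrt l$ with probability at least $1-2e^{-t^2/2}$.

### 4.1 Sequential regression

Let $\Sigma=I+\varepsilon S$, and let $\Sigma_i$ be its leading $(i-1)\times(i-1)$ block. Put
$$s_i=(S_{ij})_{j<i},\qquad t_i=\Sigma_i^{-1}s_i,\qquad\Delta_i=S_{ii}-\varepsilon s_i^{\mathsf T}t_i,\qquad\sigma_i^2=1+\varepsilon\Delta_i .$$
For $\varepsilon K\le1/2$,
$$|t_i|\le2|s_i|,\qquad|\Delta_i-S_{ii}|\le2\varepsilon(S^2)_{ii},\qquad|\Delta_i|\le2K. \tag{9}$$
Let $\Phi=\Phi(S)$ be the symmetric matrix with $(\Phi_{ij})_{j<i}=t_i$ and $\Phi_{ii}=\Delta_i$.

**Lemma 8.** There are polynomial-time maps $\mathcal F_0,\mathcal B_0$, not depending on $S$, and $\delta_0=C\varepsilon$, such that both $\mathrm{TV}(\mathcal F_0\mathsf P_S,\mathsf Q_{\Phi,1+\delta_0})$ and $\mathrm{TV}(\mathcal B_0\mathsf Q_{\Phi,1-\delta_0},\mathsf P_S)$ are at most
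$$C\varepsilon\Big(1+n\sum_i\Delta_i^2\Big)^{1/2}+C/n .$$

*Proof.* Let $A_i\in\mathbb R^d$ be the $i$th row of $A$, and let $A_{<i}$ be the matrix of earlier rows. Under $\mathsf P_S$,
$$A_i\mid A_{<i}\ \sim\ N\big(\varepsilon A_{<i}^{\mathsf T}t_i,\ \sigma_i^2I_d\big).$$
Put $G_i=A_{<i}A_{<i}^{\mathsf T}/d$ and $\nu_i=d-i+1$. Almost surely, we can write uniquely
$$A_i=\varepsilon A_{<i}^{\mathsf T}\hat t_i+\sqrt{\nu_i}\,e^{\varepsilon\hat\Delta_i/2}\,w_i, \tag{10}$$
where $w_i$ is a unit vector orthogonal to the earlier rows. Given $A_{<i}$, the variables $\hat t_i,\hat\Delta_i,w_i$ are independent. The vector $w_i$ is uniform, and
$$\hat t_i\sim N\big(t_i,\ \sigma_i^2G_i^{-1}/n\big),\qquad e^{\varepsilon\hat\Delta_i}\sim\sigma_i^2\chi^2_{\nu_i}/\nu_i .$$
Define a law $\widetilde{\mathsf P}_S$ by the same sequential construction, but with
$$\hat t_i\sim N\big(t_i,\ G_i^{-1}/n\big),\qquad\hat\Delta_i\sim N\big(\Delta_i,\ 2d/(n\nu_i)\big). \tag{11}$$

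*Step 1: the two laws are close.* We bound $\mathrm{KL}(\widetilde{\mathsf P}_S\|\mathsf P_S)$ by the chain rule. The variable $\hat t_i$ contributes
$$\tfrac{i-1}2\big(\sigma_i^{-2}-1+\log\sigma_i^2\big)\le Cn\varepsilon^2\Delta_i^2 .$$

For $\hat\Delta_i$, put $k=\nu_i/2$ and $\ell=\varepsilon\hat\Delta_i-\log\sigma_i^2$. Under $\mathsf P_S$, the variable $\ell$ has density $k^ke^{k\ell-ke^\ell}/\Gamma(k)$. Under $\widetilde{\mathsf P}_S$, it is $N(\mu,1/k)$ with $\mu=\varepsilon\Delta_i-\log(1+\varepsilon\Delta_i)$. By Stirling's formula, its contribution is
$$-\tfrac12\log\tfrac{2\pi e}k-k\log k+\log\Gamma(k)-k\mu+ke^{\mu+1/(2k)}=k(e^x-1-x)+O(1/k),$$
where $x=\mu+1/(2k)$. This is at most $C(d\varepsilon^4\Delta_i^4+1/d)\le C(n\varepsilon^2\Delta_i^2+1/d)$.

Summing over $i$ and applying Pinsker's inequality gives
$$\mathrm{TV}(\widetilde{\mathsf P}_S,\mathsf P_S)\le C\varepsilon\Big(1+n\sum_i\Delta_i^2\Big)^{1/2}. \tag{12}$$

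*Step 2: the designs are nearly orthogonal.* The event $\mathcal E=\{\|AA^{\mathsf T}/d-I\|_{\rm op}\le C\varepsilon\}$ has $\mathsf P_S$-probability at least $1-2e^{-n/2}$. Each $G_i$ is a principal block of $AA^{\mathsf T}/d$. So we can choose $\delta_0=C'\varepsilon$ such that $1\le d/\nu_i\le1+\delta_0$ and, on $\mathcal E$,
$$(1-\delta_0)I\preceq G_i^{-1}\preceq(1+\delta_0)I\qquad\text{for all }i. \tag{13}$$

*Step 3: the maps.* Both maps run through $i=1,\dots,n$ and abort at the first $i$ for which (13) fails.

The map $\mathcal F_0$ computes $\hat t_i,\hat\Delta_i$ from (10). It adds independent centered Gaussians with covariances
$$\big((1+\delta_0)I-G_i^{-1}\big)/n\qquad\text{and}\qquad2(1+\delta_0-d/\nu_i)/n .$$
It outputs the result as row $i$ of the lower triangle of a symmetric matrix. On input $\widetilde{\mathsf P}_S$, and conditionally on the past, this row has exactly its law under $\mathsf Q_{\Phi,1+\delta_0}$.

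The map $\mathcal B_0$ has already built $A_{<i}$ at step $i$. It reads row $i$ of the lower triangle of its input, which is independent of the past. It adds independent centered Gaussians with covariances
$$\big(G_i^{-1}-(1-\delta_0)I\big)/n\qquad\text{and}\qquad2(d/\nu_i-1+\delta_0)/n .$$
This produces variables with the law (11). It then draws $w_i$ and forms $A_i$ by (10).

Each map has exactly the required transition law until it aborts. Coupling up to that time shows that both $\mathrm{TV}(\mathcal F_0\widetilde{\mathsf P}_S,\mathsf Q_{\Phi,1+\delta_0})$ and $\mathrm{TV}(\mathcal B_0\mathsf Q_{\Phi,1-\delta_0},\widetilde{\mathsf P}_S)$ are at most $\widetilde{\mathsf P}_S(\mathcal E^c)$. Now use (12). ∎

### 4.2 Random rotation and part (a)

For an orthogonal $O$, the maps $A\mapsto OA$ and $Y\mapsto OYO^{\mathsf T}$ replace $S$ by $OSO^{\mathsf T}$. All our final reductions first apply a Haar-distributed $O$, then run the maps constructed here, and finally undo $O$. By convexity of total variation, it suffices to bound the errors on average over $O$.

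We may therefore assume $S=\sum_a\xi_av_av_a^{\mathsf T}$, where $\sum_a|\xi_a|\le K$ and $(v_a)$ is a Haar orthonormal basis. Since $\mathbb Ev_a(i)^4\le3/n^2$, Minkowski's inequality gives
$$\|S_{ii}\|_{L^2}+\|(S^2)_{ii}\|_{L^2}\le C/n .$$
By (9),
$$n\,\mathbb E\sum_i\Delta_i^2\le C,\qquad n\,\mathbb E\sum_i(\Delta_i-S_{ii})^2\le C\varepsilon^2. \tag{14}$$
So the averaged error in Lemma 8 is at most $C(\varepsilon+1/n)$. It remains to convert between the Wigner models with means $\Phi$ and $S$.

For part (a), let $\Pi_i$ be the projection onto the first $i-1$ coordinates, and put
$$\pi_i=(i-1)/n,\qquad M_i=\Pi_i-\pi_iI,\qquad c_i=1+\varepsilon\kappa\pi_i .$$
Identify $\mathbb R^{i-1}$ with the range of $\Pi_i$. Then $s_i=\Pi_iSe_i$, and
$$\Sigma_i(c_it_i-s_i)=-\varepsilon\,\Pi_i\big[SM_iS+\pi_i(S^2-\kappa S)\big]e_i. \tag{15}$$

On the unit sphere, $u\mapsto u^{\mathsf T}M_iu$ is 2-Lipschitz and has mean zero. By concentration on the sphere, its $L^4$ norm is at most $C/\sqrt n$. Polarizing with the uniform unit vectors $(v_a\pm v_b)/\sqrt2$ for $a\ne b$, we get $\|v_a^{\mathsf T}M_iv_b\|_{L^4}\le C/\sqrt n$ for all $a,b$. Hence
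$$\big(\mathbb E|SM_iSe_i|^2\big)^{1/2}\le\sum_{a,b}|\xi_a\xi_b|\,\|v_a^{\mathsf T}M_iv_b\|_{L^4}\,\|v_b(i)\|_{L^4}\le C/n. \tag{16}$$

Let $\Phi'$ be the symmetric matrix with $(\Phi'_{ij})_{j<i}=s_i/c_i$ and $\Phi'_{ii}=S_{ii}$. For $v\ge1/2$, equations (14)–(16) give
$$\mathbb E\,\mathrm{KL}(\mathsf Q_{\Phi,v}\|\mathsf Q_{\Phi',v})=\frac n{4v}\,\mathbb E\|\Phi-\Phi'\|^2\le C\varepsilon^2\big(1+n\|S^2-\kappa S\|^2\big).$$
By Pinsker's inequality, we may replace $\Phi$ by $\Phi'$ within the claimed error.

The entries of $\Phi'$ and $S$ differ by known factors $1+O(\varepsilon)$. Rescale the entries, then add independent noise to restore GOE variances. This converts either model exactly into the other and multiplies the noise variance by $1+O(\varepsilon)$. Composing with Lemma 8 proves (a). ∎

### 4.3 Multiplying noisy matrices

For part (b), we undo the distortion by computing directly with noisy matrices. Let $N$, with or without indices, denote a square matrix of size $n$ or $3n$ with i.i.d. $N(0,1/n)$ entries. Call $M+\rho N$ a *$\rho$-observation* of the deterministic matrix $M$, and call $\rho$ its *level*.

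The following operations are exact and do not use $M$.

- We can raise the level, transpose, or take linear combinations of independent observations.
- We can set prescribed entries of $M$ to zero, by replacing those entries of the observation with fresh noise.
- We can *clone* a $\rho$-observation into independent $\rho_k$-observations if $\sum_k\rho_k^{-2}=\rho^{-2}$. Indeed, the precision-weighted mean of the clones is a sufficient statistic and is a $\rho$-observation. We sample the clones from their Gaussian conditional law.
- For symmetric $M$, we can pass between $\mathsf Q_{M,v}$ and a $\sqrt{2v}$-observation, by adding antisymmetric noise or by symmetrizing.

Put $m=\lceil3\log_2n\rceil$. The difficulty in multiplying two observations is that the noise in the product has an unknown covariance. The next lemma adds noise with the complementary covariance.

**Lemma 9.** Let $B,B'$ be $n\times n$ matrices with $\|B\|_{\rm op}\le\rho$ and $\|B'\|_{\rm op}\le\rho'$. Suppose we are given independent observations of them at levels $\rho$ and $\rho'$. Then we can produce in polynomial time a $Cm\rho\rho'$-observation of $BB'$, up to total variation error $Cn^{-2}$.

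*Proof.* Rescale so that $\rho=\rho'=1$. By cloning, we obtain a 1-observation of
$$H=\frac12\begin{pmatrix}0&B&0\\B^{\mathsf T}&0&B'\\0&B'^{\mathsf T}&0\end{pmatrix}.$$
This matrix is symmetric with $\|H\|_{\rm op}\le1$, and the $(1,3)$ block of $H^2$ is $BB'/4$. Clone again to obtain independent matrices $H+\sqrt m\,N_j'$ for $0\le j<m$.

Let $b_j=1/(j+1)$ and
$$f(x)=\Big(3-\sum_{j\ge0}b_j^2x^{2j}\Big)^{1/2}=\sum_{j\ge0}f_jx^j .$$
On the complex unit disc, the radicand has real part greater than $1$. So $f$ is analytic there, has real coefficients, and satisfies $|f|\ge1$. Consequently $|f'(x)|\le|\sum_{j\ge1}jb_j^2x^{2j-1}|$. Parseval's identity gives $\sum_jj^2f_j^2\le\sum_jj^2b_j^4<1$. Since $f_0=\sqrt2$, we have $|f_j|\le2b_j$ for all $j$.

Let $\gamma=1/(36\sqrt m)$. With independent $N_*,N_0,\dots,N_m$, consider the recursion
$$X_{m+1}=0,\qquad X_j=\gamma HX_{j+1}+b_jN_j+f_jN_*+\mathbf 1_{j=2}\,I\qquad(j=m,\dots,0).$$
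With probability at least $1-2(m+2)e^{-n/2}$, all these noise matrices have operator norm at most $5$. On that event,
$$\|X_j\|_{\rm op}\le\tfrac12\|X_{j+1}\|_{\rm op}+18b_j,\qquad\text{so}\qquad\|X_j\|_{\rm op}\le36b_j .$$

We can simulate the recursion without knowing $H$. For $j<m$, replace $\gamma HX_{j+1}+b_jN_j$ by
$$\gamma\big(H+\sqrt m\,N_j'\big)X_{j+1}+N_j''\big(b_j^2I-\gamma^2m\,X_{j+1}^{\mathsf T}X_{j+1}\big)^{1/2},$$
where $N_j''$ is fresh. Abort if the matrix under the root is not positive semidefinite. Given the past, including $N_*$, the noise in this expression has independent rows with covariance $b_j^2I/n$, as required. The norm bound above shows that the probability of aborting is at most $Cn^{-2}$.

The recursion ends with
$$X_0=\gamma^2H^2+\sum_{j=0}^m(\gamma H)^j(b_jN_j+f_jN_*).$$
Its noise has independent Gaussian columns with covariance $\psi(\gamma H)/n$, where
$$\psi(x)=\sum_{j\le m}b_j^2x^{2j}+\Big(\sum_{j\le m}f_jx^j\Big)^2=3+O(2^{-m})\qquad\text{for }|x|\le\tfrac12 .$$
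So the relative entropy between $X_0$ and a $\sqrt3$-observation of $\gamma^2H^2$ is $O(n^24^{-m})=O(n^{-4})$. Output $4\gamma^{-2}$ times the $(1,3)$ block of $X_0$. ∎

### 4.4 Part (b)

Let $T(M)$ denote the strictly lower triangular part of $M$, and write $T=T(\Phi)$. The regression residuals in Section 4.1 are independent with variances $\sigma_i^2$. Therefore
$$(I-\varepsilon T)(I+\varepsilon S)(I-\varepsilon T)^{\mathsf T}=I+\varepsilon\operatorname{diag}(\Delta_i).$$
Expanding, we find that $E:=S-\Phi$ satisfies
$$E=\varepsilon R(S,T),\qquad R(S,T):=TS+ST^{\mathsf T}-TT^{\mathsf T}-\varepsilon TST^{\mathsf T}. \tag{17}$$
By (9), $\|T\|\le2K$, so $\|E\|\le C\varepsilon\le1$.

Suppose the input has law $\mathsf Q_{M,v}$, where $v\in[1/2,2]$ and $M$ is $\Phi$ or $S$ according to the direction of the reduction. Define
$$\Psi(X)=\begin{cases}\varepsilon R\big(M+X,\,T(M)\big)&\text{if }M=\Phi,\\[2pt]\varepsilon R\big(M,\,T(M-X)\big)&\text{if }M=S.\end{cases}$$
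For small $\varepsilon$, the map $\Psi$ sends the Frobenius unit ball into itself and is $\frac12$-Lipschitz there. By (17), $\Psi(E)=E$. So the iterates $E_0=0$, $E_{k+1}=\Psi(E_k)$ satisfy $\|E_m-E\|\le2^{-m}$.

We run this iteration on observations. Let $\zeta=(\varepsilon m^2)^{2/3}$, which is small by hypothesis. Clone the input into

- one main observation of $M$, at level $\sqrt{2v/(1-\zeta)}$;
- $m$ auxiliary observations of $M$, at level $\rho=\sqrt{2vm/\zeta}\ge K+2$.

Suppose we hold a 1-observation of $E_k$ that is independent of the unused clones. For $k=0$ this is pure noise. Combine it with one auxiliary observation, using the exact operations listed above. This gives independent $C\rho$-observations of the nine factors in the four monomials of $\Psi(E_k)$. Each factor has operator norm at most $K+2$.

Five applications of Lemma 9 then give an observation of $E_{k+1}$ at level at most
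$$C\big(\varepsilon m\rho^2+\varepsilon^2m^2\rho^3\big)\le C'\sqrt\zeta\le1 .$$
Here we used $\varepsilon m\rho^2\le4\sqrt\zeta$. So the induction continues. After $m$ rounds we have a $C'\sqrt\zeta$-observation of $E_m$, independent of the main observation. The accumulated total variation error is $O(mn^{-2})$.

Add this to the main observation if $M=\Phi$, and subtract it if $M=S$. Replacing $E_m$ by $E$ costs $O(\sqrt n\,2^{-m})$ in total variation. After symmetrizing, we have converted $\mathsf Q_{\Phi,v}$ into $\mathsf Q_{S,v'}$, or $\mathsf Q_{S,v}$ into $\mathsf Q_{\Phi,v'}$. The new variance is $v'=v(1+O(\zeta))$ and the error is $O(1/n)$, uniformly in $S$.

Compose with Lemma 8, inside the random rotation of Section 4.2. Since $\delta_0=O(\zeta)$, this proves (b). ∎

### 4.5 Proof of Corollary 5

For Gaussian $\theta$, the law of $A$ given $\Lambda$ is $\mathsf P_S$ with $S=q\Lambda\Lambda^{\mathsf T}/n$. We have $\|S\|_*=q\|\Lambda\|^2/n\le qK$ with probability tending to one. Up to scaling, $\mathsf Q_{S,v}$ is the symmetric model with parameter $q/\sqrt v$.

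Under the first alternative, apply Theorem 4(b). Under the second,
$$S^2-q\kappa S=\frac{q^2}n\,\Lambda\big(\Lambda^{\mathsf T}\Lambda/n-\kappa I\big)\Lambda^{\mathsf T}$$
has norm $O_P(n^{-1/2})$, and we apply Theorem 4(a). In both cases the total variation error, averaged over $\Lambda$, tends to zero. Composing decision rules with the reductions gives the risk bounds.

For general $\theta$, first replace $A$ by $AO$, with $O$ a Haar orthogonal $d\times d$ matrix. In law, this replaces $\Theta$ by $U(\Theta^{\mathsf T}\Theta)^{1/2}$, where $U$ is an independent uniform $d\times r$ isometry. A Gaussian factor has the same representation. For either factor,
$$\mathbb E\big\|(\Theta^{\mathsf T}\Theta)^{1/2}-\sqrt{qd}\,I\big\|^2\le\frac{\mathbb E\|\Theta^{\mathsf T}\Theta-qdI\|^2}{qd}\le\frac{\mathbb E|\theta|^4}q .$$
Couple the two factors using the same $U$. By joint convexity, the relative entropy between the law of $AO$ given $\Lambda$ and $\mathsf P_S$ is $O(\|\Lambda\|^2/\sqrt{nd})$. This is $O(\varepsilon)$ when $\|\Lambda\|^2\le Kn$. So the forward reduction, and hence the upper bound, still applies. ∎

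## 5. What is not proved

At the countably many non-differentiability points of $\phi$, Theorem 1 only brackets the MMSE. The critical sparsity $k\asymp\sqrt{nd}$ is not treated. I do not know whether the logarithms in Theorem 4(b) are necessary.

The backward reduction cannot extend to every non-Gaussian $\theta$. Let $r=1$, let $\theta$ be bounded with $\mathbb E\theta^3\ne0$, and let $\Lambda=\pm\sqrt n\,x$ for a fixed unit vector $x$. Then $\sum_j\langle x,a_j\rangle^3$ has mean $\pm d\varepsilon^{3/2}\mathbb E\theta^3$ and variance $O(d)$. So $A$ reveals the sign when $n\ll d\ll n^3$, while $Y$ does not.
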